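\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\out}[1]{\mathrm{Out}(#1)}
\newcommand{\outr}[1]{\mathrm{Out}_{\mathrm{r}}(#1)}
\newcommand{\outrel}[2]{\mathrm{Out}(#1\ \mathrm{rel}\ #2)}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\BS}{\mathrm{BS}}

\title{Cocycles, cylinders and automorphisms of cyclic splittings}
\author{Claude}
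\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Ascari, Casals-Ruiz and Kazachkov. It describes the relative outer automorphism group of a one-ended graph of groups, with cyclic edge groups and torsion-free vertex groups with cyclic centralizers, in terms of twists and of generalized Baumslag-Solitar groups. The proof applies one elementary exact sequence to a JSJ tree and to its cylinders. It uses neither normal forms nor the classification of flexible vertices. It also identifies the kernel of the twisting map, and shows that the relative outer automorphism group is a direct product indexed by the orbits of cylinders.
\end{abstract}

\section{Introduction}

Actions on trees are among the main tools for computing outer automorphism groups. The model case is that of a one-ended torsion-free hyperbolic group $G$. Sela \cite{Sel97} deduced from the JSJ decomposition that $\out{G}$ is virtually an extension of a product of mapping class groups by a free abelian group of twists. Levitt \cite{Lev05} made this description more precise, and Guirardel and Levitt \cite{GL15} carried it over to relatively hyperbolic groups.

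Outside the hyperbolic setting, a group may have infinitely many cyclic JSJ decompositions, none of them invariant under automorphisms. This already happens for \emph{generalized Baumslag-Solitar groups} (GBS groups), the fundamental groups of finite graphs of infinite cyclic groups, see \cite{For03,Lev07}. Ascari, Casals-Ruiz and Kazachkov proved that, for a large class of groups, GBS groups account for all of this additional complexity. Their result concerns the group $\outr{G}$ of outer automorphisms that restrict to a conjugation on each vertex group of a cyclic JSJ decomposition of $G$.

\begin{thm}[see Theorem 5.10 in \cite{ACK25}]\label{thm:main}
Let $G$ be the fundamental group of a finite graph of groups $\cG$ whose edge groups are infinite cyclic, and whose vertex groups are finitely presented, torsion-free and have cyclic centralizers. If $G$ is freely indecomposable, then $\outr{G}$ fits into an exact sequence
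\[
1\to Z\to\prod_{\rho\in\cR}C(\rho)\xrightarrow{\tau}\outr{G}\xrightarrow{\sigma}\outr{G_1}\times\dots\times\outr{G_s}\times(D_\infty)^t\to1 .
\]
Here $\cR$ is a finite family of elliptic elements, $C(\rho)$ is the centralizer of $\rho$ in $G$, the group $Z$ is free abelian of finite rank, $s,t\ge0$, the $G_i$ are GBS groups, and $D_\infty$ is the infinite dihedral group.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. We obtain it from a more precise statement. Let $T$ be a minimal cyclic JSJ tree of $G$. Grouping together the edges with commensurable stabilizers divides $T$ into subtrees, the \emph{cylinders} of \cite{GL11}. Let $Y_1,\dots,Y_k$ represent the orbits of cylinders, and let $G_i$ be the stabilizer of $Y_i$. We will see that the vertex stabilizers $G_i\cap G_v$ of $Y_i$ are infinite cyclic, so that $G_i$ is a GBS group. Choose one vertex $v$ in each $G_i$-orbit of vertices of $Y_i$ for which $G_v$ is not cyclic, and let $\cR_i$ be the family consisting of one generator of $G_i\cap G_v$ for each chosen $v$. We write $\outrel{G_i}{Y_i}$ for the group of outer automorphisms of $G_i$ that restrict to a conjugation on each vertex stabilizer of $Y_i$.

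\begin{introthm}[Theorem \ref{thm:product}]\label{introthm}
For $G$ as in Theorem \ref{thm:main}, we have $\outr{G}\cong O_1\times\dots\times O_k$, where the factors fit into exact sequences
\[
1\to Z_i\to\prod_{\rho\in\cR_i}C(\rho)\xrightarrow{\tau_i}O_i\xrightarrow{\sigma_i}\outrel{G_i}{Y_i}\to1,
\]
and $Z_i$ is the image of the center of $G_i$ under the diagonal map.
\end{introthm}

The groups $G_i$, the elements $\rho$ and the maps are those of \cite{ACK25}, see Remark \ref{rem:dictionary}. One detail differs. In \cite{ACK25}, each $G_i$ isomorphic to the Klein bottle group is said to contribute a factor $D_\infty$. Its contribution is in fact finite, see Remark \ref{rem:klein}. This does not affect the validity of Theorem \ref{thm:main} as stated above.

The original proof passes from $\cG$ to a JSJ decomposition by means of the theorem that flexible vertex groups are surface groups \cite{RS97,GL17}. It then lifts automorphisms to the universal group of the graph of groups. Britton's lemma is used to compare centralizers, to show that twists are invertible and to construct $\sigma$, and the kernel of $\tau$ is bounded by a case analysis of axes. We replace these steps by two observations.
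\begin{enumerate}
\item All that is needed from $T$ is that the commensurator of an edge stabilizer in an adjacent vertex stabilizer is cyclic. This follows in a few lines from the definition of a JSJ tree (Proposition \ref{prop:jsj}), so the structure theory of flexible vertices can be dispensed with.
\item For any action on a tree, relative automorphisms are described by equivariant cocycles (Proposition \ref{prop:sequence}). A cocycle on $T$ is the same as a cocycle on each $Y_i$ (Proposition \ref{prop:local}). Comparing the description for $T$ with those for the $Y_i$ yields the maps $\tau$ and $\sigma$, their exactness and the group $Z$ all at once.
\end{enumerate}
From JSJ theory we quote only the existence of JSJ trees and Forester's theorem on GBS trees. Both are also used in \cite{ACK25}.

Several ingredients come from earlier work. The device of recording conjugating elements along with an automorphism, and the rule for composing such data, appear in \cite[Section 4]{Lev05}; see also \cite{BJ96}. Proposition \ref{prop:sequence} is a variant of \cite[Lemma 4.1]{Lev05}. Our cocycles are a coordinate-free form of the relative endomorphisms of \cite[Section 4]{ACK25}, and the idea that the data attached to an edge stay inside one GBS group is taken from that paper. Cylinders are due to Guirardel and Levitt \cite{GL11}, and collapsing the edges that are not universally elliptic is a standard device from \cite{GL17}.

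\medskip

\textbf{Organization of the paper.} Section \ref{sec:prelim} fixes the terminology and collects some facts on GBS groups. Section \ref{sec:comm} deals with commensurators and cylinders, and Section \ref{sec:cocycles} with cocycles. The two are combined in Section \ref{sec:reduction}, where the theorems are proved.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. General references are \cite{Ser77} and \cite{GL17}.

\subsection{Actions on trees}

A \textbf{$G$-tree} is a simplicial tree $T$ on which $G$ acts without inversions. We write $V(T)$ for its vertex set, and $G_v$, $G_e$ for stabilizers. A subgroup is \textbf{elliptic} if it fixes a vertex. An elliptic subgroup fixes a vertex in every subtree that it preserves, and a subgroup with an elliptic subgroup of finite index is elliptic.

We write $C_H(\cdot)$ for centralizers in $H$, and $Z(H)$ for the center. The \textbf{commensurator} $\Comm_H(A)$ of a subgroup $A\le H$ consists of the $h\in H$ such that $hAh^{-1}$ is commensurable with $A$. Two infinite cyclic subgroups are commensurable exactly when they intersect non-trivially. A group has \textbf{cyclic centralizers} if the centralizer of each non-trivial element is cyclic. It is \textbf{freely indecomposable} if it is elliptic in every tree with trivial edge stabilizers. (This excludes $\bbZ$. Theorem \ref{thm:main} holds for $\bbZ$ anyway, by Lemma \ref{lem:gbs}(3), since $\out{\bbZ}$ has order two.)

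\subsection{JSJ trees and relative outer automorphisms}

A $G$-tree is \textbf{cyclic} if its edge stabilizers are cyclic. A subgroup of $G$ is \textbf{universally elliptic} if it is elliptic in every cyclic $G$-tree, and a cyclic tree is universally elliptic if its edge stabilizers are. A \textbf{JSJ tree} is a universally elliptic cyclic tree whose vertex stabilizers are elliptic in every universally elliptic cyclic tree. Every finitely presented group has a JSJ tree \cite[Theorem 2.16]{GL17}. Passing to an invariant subtree, we may take it to be minimal, and then the quotient graph is finite.

\begin{defn}
For a $G$-tree $T$, the group $\outrel{G}{T}\le\out{G}$ consists of the classes of automorphisms that agree with an inner automorphism on each vertex stabilizer. If $T$ is a JSJ tree, we denote this group by $\outr{G}$.
\end{defn}

All JSJ trees of $G$ have the same elliptic subgroups, so $\outr{G}$ does not depend on $T$.

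\subsection{Generalized Baumslag-Solitar groups}

An $H$-tree $Y$ is a \textbf{GBS tree} if the quotient graph is finite and all vertex and edge stabilizers are infinite cyclic. In that case $H$ is a \textbf{GBS group}. Let $K$ be the Klein bottle group.

\begin{thm}[Forester \cite{For03}, see Section 3.5 in \cite{GL17}]\label{thm:forester}
If $H\not\cong\bbZ,\bbZ^2,K$, then every GBS tree for $H$ is a JSJ tree.
\end{thm}

\begin{lem}\label{lem:gbs}
Let $Y$ be a GBS tree for $H$.
\begin{enumerate}
\item The center of $H$ is free abelian of rank at most two.
\item The group $\outrel{H}{Y}$ is trivial if $H\cong\bbZ$, is $D_\infty$ if $H\cong\bbZ^2$, is a subgroup of $(\bbZ/2)^2$ if $H\cong K$, and is $\outr{H}$ otherwise.
\item The GBS group $\BS(1,3)=\gen{x,y\mid yxy^{-1}=x^3}$ satisfies $\outr{\BS(1,3)}\cong\bbZ/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Being finitely generated, $H$ is either elliptic, hence infinite cyclic, or contains a hyperbolic element. The center acts by translations on the axis of such an element, and the kernel of this action lies in an edge stabilizer.

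(2) The case of $\bbZ$ is clear. If $H\cong\bbZ^2$, the vertex stabilizers are pairwise commensurable, so they lie in one maximal cyclic subgroup $\gen{x}$. Then $\outrel{H}{Y}$ is the stabilizer of $x$ in $GL_2(\bbZ)$, which is $D_\infty$. For $K$ we use that $\out{K}\cong(\bbZ/2)^2$, see \cite[Section 2]{Lev07}. The last case is Theorem \ref{thm:forester}.

(3) By Theorem \ref{thm:forester}, we need the automorphisms of $\BS(1,3)=\bbZ[1/3]\rtimes\gen{y}$ that fix $x$, modulo the inner ones. They are given by $y\mapsto x^qy$ with $q\in\bbZ[1/3]$. The inner ones are the conjugations by $x^p$ with $p\in\bbZ[1/3]$, for which $q=-2p$.
\end{proof}

\section{Commensurators of edge stabilizers}\label{sec:comm}

In this section, we show that the JSJ trees of the groups in Theorem \ref{thm:main} satisfy the following condition, and we deduce that their cylinders are GBS trees:
\begin{equation}\label{eq:star}\tag{$*$}
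\Comm_{G_v}(G_e)\text{ is cyclic, for every edge $e$ and every endpoint $v$ of $e$.}
\end{equation}

\subsection{Commensurators in a JSJ tree}

\begin{lem}\label{lem:comm}
Let $H$ be torsion-free with cyclic centralizers, and let $1\ne h\in H$. Then $\Comm_H(\gen{h})=C_H(h)$. In particular, this group is cyclic.
\end{lem}

\begin{proof}
For $g\ne1$ and $n\ne0$, the group $C_H(g^n)$ is abelian and contains $g$, so it equals $C_H(g)$. Hence an element $g\ne1$ commensurating $\gen{h}$ normalizes $C_H(h)\cong\bbZ$. Then $g^2$ commutes with $h$, and so $h\in C_H(g^2)=C_H(g)$.
\end{proof}

\begin{prop}\label{prop:jsj}
Suppose that $G$ has a cyclic tree $S$ whose vertex stabilizers are torsion-free with cyclic centralizers. Then every JSJ tree $T$ of $G$ with infinite edge stabilizers satisfies \eqref{eq:star}.
\end{prop}

\begin{proof}
Let $v$ be an endpoint of an edge $e$ of $T$. Collapse every edge of $S$ whose stabilizer is not universally elliptic. The resulting tree is universally elliptic, so $G_v$ fixes one of its vertices. Thus $G_v$ preserves a subtree $S'\subseteq S$ in which no edge has universally elliptic stabilizer. Since $G_e$ is universally elliptic, it fixes a vertex $x$ of $S'$.

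Let $g\in\Comm_{G_v}(G_e)$. The infinite group $G_e\cap gG_eg^{-1}$ fixes the segment $[x,gx]\subseteq S'$. The stabilizer of an edge of this segment would contain this group with finite index, and so would be universally elliptic. Hence $gx=x$. This shows that $\Comm_{G_v}(G_e)\le\Comm_{G_x}(G_e)$, and the latter group is cyclic by Lemma \ref{lem:comm}.
\end{proof}

\subsection{Cylinders}\label{sec:cylinders}

Let $T$ be a $G$-tree which is not a point, has finite quotient and infinite cyclic edge stabilizers, and satisfies \eqref{eq:star}. A vertex $v$ is called \textbf{cyclic} if its stabilizer $G_v$ in $G$ is cyclic.

\begin{defn}[\cite{GL11}]
The \textbf{cylinder} of an edge $e$ is the union $Y$ of the edges whose stabilizer is commensurable with $G_e$. Its setwise stabilizer is denoted by $G_Y$.
\end{defn}

Each edge lies in exactly one cylinder, and $G$ permutes the cylinders. So an element carrying an edge of $Y$ into $Y$ belongs to $G_Y$, and $G_Y=\Comm_G(G_e)$ for every edge $e$ of $Y$.

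\begin{lem}\label{lem:cylinders}
For $T$ as above, the following hold.
\begin{enumerate}
\item Every cylinder $Y$ is a GBS tree for $G_Y$.
\item If $1\ne g\in G_Y$ fixes a vertex of $Y$, then $C_G(g)\le G_Y$.
\item If $v$ is a cyclic vertex, then it lies in exactly one cylinder $Y$, and $G_v\le G_Y$.
\item If $v$ is not cyclic, then $C_G(G_v)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For edges $e,f$ of $Y$, the infinite group $G_e\cap G_f$ fixes all the edges between them, so $Y$ is a subtree. Edges of $Y$ in the same $G$-orbit are in the same $G_Y$-orbit, so the quotient is finite. If $v$ is an endpoint of an edge $e$ of $Y$, then $G_Y\cap G_v=\Comm_{G_v}(G_e)$ contains $G_e$ and is cyclic by \eqref{eq:star}.

(2) By (1), the group $\gen{g}$ is commensurable with the edge stabilizers of $Y$. So its centralizer commensurates them.

(3) The stabilizers of the edges at $v$ all have finite index in $G_v$.

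(4) Suppose that $1\ne c\in C_G(G_v)$. The group $G_v$ fixes $v$ and $cv$, but fixes no edge, so $c\in G_v$. Let $Y$ be the cylinder of an edge $e$ at $v$. As $c$ centralizes $G_e$, it lies in $G_Y$. By (2) we get $G_v\le C_G(c)\le G_Y$, and so $G_v$ is cyclic by (1), a contradiction.
\end{proof}

\section{Relative automorphisms and cocycles}\label{sec:cocycles}

In this section, $G$ is any group and $T$ is any $G$-tree, with vertex set $V$. We describe $\outrel{G}{T}$ by recording a conjugating element at every vertex.

\subsection{Markings and cocycles}

\begin{defn}
A \textbf{marking} of an endomorphism $\theta$ of $G$ is a map $a:V\to G$ such that
\begin{equation}\label{eq:marking}
a(gv)\,\theta(g)=g\,a(v)\qquad\text{for all } g\in G,\ v\in V.
\end{equation}
The map $a$ determines $\theta$, and we write $\theta=\theta_a$. A \textbf{cocycle} is a map $\omega:V\times V\to G$ such that
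\[
\omega(u,v)\,\omega(v,w)=\omega(u,w)\qquad\text{and}\qquad\omega(gv,gw)=g\,\omega(v,w)\,g^{-1}
\]
for all $u,v,w\in V$ and $g\in G$. The set of cocycles is denoted by $\Omega(G,T)$.
\end{defn}

For $g\in G_v$, equation \eqref{eq:marking} reads $\theta(g)=a(v)^{-1}ga(v)$. Conversely, if $\theta$ is a conjugation on each $G_v$, we can choose such an element $a(v)$ for one vertex in each orbit, and extend by \eqref{eq:marking}. So \emph{an endomorphism has a marking if and only if it is a conjugation on each vertex stabilizer}.

If $a$ and $b$ are markings, then $(a*b)(v)=a(v)\,\theta_a(b(v))$ is a marking of $\theta_a\theta_b$. This makes the set of markings a monoid, whose identity is the constant map $1$. For $h\in G$, the map $ah:v\mapsto a(v)h$ is a marking of $g\mapsto h^{-1}\theta_a(g)h$. Finally, \eqref{eq:marking} shows that $da(v,w)=a(v)a(w)^{-1}$ is a cocycle.

\begin{lem}\label{lem:cocycles}
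Every cocycle is of the form $da$ for a marking $a$, which is unique up to replacing $a$ by $ah$ with $h\in G$. Moreover $d(a*b)=da*db$, where the product of cocycles is defined by
\begin{equation}\label{eq:product}
(\omega*\eta)(v,w)=\omega\bigl(v,\eta(v,w)w\bigr)\,\eta(v,w).
\end{equation}
In particular, $\Omega(G,T)$ is a monoid.
\end{lem}

\begin{proof}
Given $\omega$, fix $o\in V$ and set $a(v)=\omega(v,o)$ and $\theta(g)=\omega(o,go)g$. Then
\[
\theta(g)\theta(h)=\omega(o,go)\,\omega(go,gho)\,gh=\theta(gh),\qquad a(gv)\,\theta(g)=\omega(gv,go)\,g=g\,a(v).
\]
So $a$ is a marking of $\theta$, and $da=\omega$. If $da=da'$, then $a(v)^{-1}a'(v)$ does not depend on $v$, which gives uniqueness. For the product, put $h=db(v,w)$. By \eqref{eq:marking},
\[
d(a*b)(v,w)=a(v)\,\theta_a(h)\,a(w)^{-1}=a(v)\,a(hw)^{-1}h=da(v,hw)\,h.\qedhere
\]
\end{proof}

\subsection{Relative outer automorphisms}

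Let $U(G,T)$ be the group of invertible elements of $\Omega(G,T)$. Let $N(G,T)$ be the group of markings of the identity. Its elements are the maps with $a(gv)=ga(v)g^{-1}$, and they are multiplied pointwise. Evaluation at representatives $v$ of the orbits of vertices identifies $N(G,T)$ with $\prod_v C_G(G_v)$.

\begin{prop}\label{prop:sequence}
There is an exact sequence
\[
1\to Z(G)\to N(G,T)\xrightarrow{d}U(G,T)\to\outrel{G}{T}\to1,
\]
where central elements are sent to constant maps, and $da$ is sent to the class of $\theta_a$.
\end{prop}

\begin{proof}
If $\theta_a$ is an automorphism, then $b(v)=\theta_a^{-1}(a(v))^{-1}$ is a marking of $\theta_a^{-1}$ with $a*b=b*a=1$, so $da$ is invertible. Conversely, if $db$ is an inverse of $da$, then $a*b$ and $b*a$ are constant. So $\theta_a\theta_b$ and $\theta_b\theta_a$ are inner, and $\theta_a$ is an automorphism. By Lemma \ref{lem:cocycles}, the rule $da\mapsto[\theta_a]$ is therefore a well-defined homomorphism from $U(G,T)$ onto $\outrel{G}{T}$.

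If $\theta_a$ is inner, then $\theta_{ah}$ is the identity for some $h$, so the kernel is $dN(G,T)$. Finally, $da=1$ if and only if $a$ is constant, and a constant map lies in $N(G,T)$ if and only if its value is central.
\end{proof}

\section{Comparing a tree with its cylinders}\label{sec:reduction}

In this section, we prove the two theorems of the introduction. Let $T$ be a $G$-tree as in Section \ref{sec:cylinders}. Let $Y_1,\dots,Y_k$ represent the orbits of cylinders, and put $G_i=G_{Y_i}$. As in the introduction, $\cR_i$ consists of a generator of $G_i\cap G_v$ for one vertex $v$ in each $G_i$-orbit of non-cyclic vertices of $Y_i$.

\subsection{Restriction of cocycles}

\begin{prop}\label{prop:local}
Restriction gives an isomorphism of monoids $\Omega(G,T)\to\prod_i\Omega(G_i,Y_i)$, and hence an isomorphism of groups $U(G,T)\to\prod_iU(G_i,Y_i)$.
\end{prop}

\begin{proof}
A cocycle on a tree is determined by its values on the oriented edges $(v,w)$, by multiplying along paths. These values can be prescribed freely, subject to equivariance and to $\omega(w,v)=\omega(v,w)^{-1}$.

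By equivariance, the value of $\omega\in\Omega(G,T)$ on an edge $e$ of $Y_i$ lies in $C_G(G_e)\le G_i$. So $\omega$ restricts to an element of $\Omega(G_i,Y_i)$. Every edge of $T$ has a translate in exactly one $Y_i$, and this translate is unique up to the action of $G_i$. Hence $G_i$-equivariant values on the edges of the $Y_i$ extend uniquely to $G$-equivariant values on the edges of $T$, and restriction is bijective. It preserves products by \eqref{eq:product}, because $\eta(v,w)w$ lies in $Y_i$ whenever $v$ and $w$ do.
\end{proof}

\subsection{The exact sequence}

\begin{thm}\label{thm:product}
For $T$ as above, $\outrel{G}{T}\cong O_1\times\dots\times O_k$, where the factors fit into exact sequences
\[
1\to Z_i\to\prod_{\rho\in\cR_i}C_G(\rho)\xrightarrow{\tau_i}O_i\xrightarrow{\sigma_i}\outrel{G_i}{Y_i}\to1,
\]
and $Z_i$ is the image of $Z(G_i)$ under the diagonal map.
\end{thm}

\begin{proof}
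Put $U_i=U(G_i,Y_i)$ and $N_i=N(G_i,Y_i)$. We have $N_i=N_i'\times N_i''$, where $N_i'$ consists of the maps supported on the cyclic vertices, and $N_i''$ of those supported on the non-cyclic ones. By Lemma \ref{lem:cylinders}(2),
\[
N_i''\cong\prod_{\rho\in\cR_i}C_{G_i}(\rho)=\prod_{\rho\in\cR_i}C_G(\rho).
\]

An element of $N(G,T)$ takes its value at $v$ in $C_G(G_v)$. By Lemma \ref{lem:cylinders}, this value is trivial if $v$ is not cyclic, and lies in $G_i$ if $v$ is a cyclic vertex of $Y_i$. By part (3) of that lemma, every cyclic vertex has a translate in exactly one $Y_i$, unique up to the action of $G_i$. So restriction is an isomorphism $N(G,T)\to\prod_iN_i'$, and it commutes with $d$. Propositions \ref{prop:sequence} and \ref{prop:local} now give
\[
\outrel{G}{T}\cong U(G,T)/dN(G,T)\cong\prod_iO_i,\qquad\text{where } O_i=U_i/dN_i'.
\]

Next we apply Proposition \ref{prop:sequence} to $Y_i$. It identifies $\outrel{G_i}{Y_i}$ with $U_i/dN_i$, and we let $\sigma_i$ be the quotient map from $O_i$ onto this group. Its kernel $dN_i/dN_i'$ is the image of the homomorphism $\tau_i:N_i''\to O_i$ induced by $d$. An element $a''\in N_i''$ lies in $\ker\tau_i$ if and only if $d(a'a'')=1$ for some $a'\in N_i'$. By the same proposition, this says that $a''$ is the $N_i''$-component of a constant map with value in $Z(G_i)$. Thus $\ker\tau_i=Z_i$.
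\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{introthm}]
The group $G$ is finitely presented and torsion-free. Let $T$ be a minimal JSJ tree. If $T$ is a point, then $\outr{G}=1$ and we take all the products to be empty. Otherwise, no edge of $T$ has trivial stabilizer, since collapsing the other orbits of edges would give a non-trivial free splitting. Proposition \ref{prop:jsj}, applied to the Bass-Serre tree $S$ of $\cG$, shows that $T$ satisfies \eqref{eq:star}. So Theorem \ref{thm:product} applies, and gives Theorem \ref{introthm}.

Let $\cR$ be the disjoint union of the $\cR_i$ and let $Z=\prod_iZ_i$. The product of the $k$ exact sequences is
\[
1\to Z\to\prod_{\rho\in\cR}C(\rho)\xrightarrow{\tau}\outr{G}\xrightarrow{\sigma}\prod_{i=1}^k\outrel{G_i}{Y_i}\to1.
\]
Each $\rho$ has a non-trivial power in an edge stabilizer of $T$, so it is elliptic in both $T$ and $S$. Each $Z_i$ is trivial or isomorphic to $Z(G_i)$, so $Z$ is free abelian of finite rank by Lemma \ref{lem:gbs}(1). By Lemma \ref{lem:gbs}(2), each factor on the right is $\outr{G_i}$, or $D_\infty$, or a product of at most two copies of $\bbZ/2$. Since $\bbZ/2\cong\outr{\BS(1,3)}$, the right-hand side has the form required in Theorem \ref{thm:main}.
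\end{proof}

We end by comparing our description with that of \cite{ACK25}. The two remarks below are not used in the proofs.

\begin{remark}\label{rem:dictionary}
The $G$-orbits of pairs $(v,Y)$ with $v\in Y$ correspond to the conjugacy classes, in the vertex groups, of maximal cyclic subgroups containing an incident edge group. So the graphs of groups $G_i\backslash Y_i$ are the components of the GBS core of \cite[Section 5.3]{ACK25}, and $\cR$ is a choice of non-cyclic roots in the sense of that paper.

The cocycle representing $\tau_i(a)$ takes the value $a(v)a(w)^{-1}$ on an edge $(v,w)$ of $Y_i$. It thus twists all the edges of $Y_i$ at $v$ by the same element $a(v)$, as in \cite[Section 5.4]{ACK25}. The map $\sigma_i$ is restriction to $G_i$. Indeed, for $o\in Y_i$ the representative $g\mapsto\omega(o,go)g$ preserves $G_i$, and on $G_i$ it is given by the restriction of $\omega$ to $Y_i$.
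\end{remark}

\begin{remark}\label{rem:klein}
In the list that follows \cite[Theorem 5.10]{ACK25}, the integer $t$ counts the $G_i$ isomorphic to $\bbZ^2$ or to $K$. The following example shows that only those isomorphic to $\bbZ^2$ should be counted.

Let $A$ be a non-trivial torsion-free hyperbolic group with property (FA), such as a torsion-free cocompact lattice in $Sp(2,1)$, and let $\rho\in A$ generate a maximal cyclic subgroup. Put $G=\gen{A,y\mid y\rho y^{-1}=\rho^{-1}}$. In a tree with trivial edge stabilizers, the vertex fixed by $A$ is the only one fixed by $\rho$, so $y$ fixes it too. Hence $G$ is freely indecomposable. Since $A$ is universally elliptic, the Bass-Serre tree of this HNN extension is a JSJ tree. It has one orbit of cylinders, represented by the axis of $y$, and $G_1=\Comm_G(\gen{\rho})=\gen{\rho,y}\cong K$.

Every element of $\outr{G}$ has a representative fixing $A$ pointwise. This representative preserves $G_1$, so it sends $y$ to $\rho^my^{\pm1}$ for some $m\in\bbZ$. Any two such automorphisms commute. Thus $\outr{G}$ is abelian, and does not map onto $D_\infty$.
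\end{remark}

\end{document}
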